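\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\disc}{disc}
\def\F{{\mathbb{F}}}
\def\cL{{\mathcal{L}}}
\def\St{{\mathsf{Star}}}
\def\Li{{\mathsf{Line}}}

\begin{document}

\title{Cameron-Liebler line classes from the cubic norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Cameron-Liebler line classes in $\PG(3,q)$ with parameter $x=\frac{(q+1)(q-2)}{2}$
for all odd powers $q$ of $2$, and with parameters $x=\frac{q^2-1}{2}$ and $x=\frac{q^2+1}{2}$
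for all $q\equiv 1\pmod 4$. The first family has a new parameter for $q\ge 128$.
For $q\equiv 1\pmod{12}$, the parameter $\frac{q^2-1}{2}$ is new, and the line classes with
parameter $\frac{q^2+1}{2}$ are inequivalent to those of the known families.
\end{abstract}

\section{Introduction}\label{intro}

Let $q$ be a prime power. A {\it spread} of the projective space $\PG(3,q)$ is a partition of its
point set into lines; it has $q^2+1$ members. A line set $\cL$ is called a
{\it Cameron-Liebler line class} with parameter $x$ when
\[
|S\cap \cL|=x\quad\text{for all spreads } S.
\]
Passing to the complement replaces $x$ by $q^2+1-x$, so only $x\le \frac{q^2+1}{2}$ is of interest.
The set $\St(P)$ of lines through a point $P$ and the set $\Li(\pi)$ of lines of a plane $\pi$ both
have parameter $1$. These two, their union for $P\notin\pi$, the empty set, and the complements of
all these are the {\it trivial} line classes.

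The notion goes back to Cameron and Liebler \cite{CL}, who expected every line class to be trivial.
It is also studied under the names of tight sets of the Klein quadric and Boolean degree one
functions; see \cite{Penttila,FMRXZ,FI} for background, and \cite{Metsch,GM} for restrictions on $x$.
The central question is which parameters occur.

Drudge \cite{Drudge} found a non-trivial example in $\PG(3,3)$, and Bruen and Drudge \cite{BD}
obtained $x=\frac{q^2+1}{2}$ for every odd $q$. Gavrilyuk, Matkin and Penttila \cite{GMP} and,
independently, Cossidente and Pavese \cite{CP0} derived a second family with this parameter from the
Bruen-Drudge one. Further derivations of the same family were given in \cite{CP1,CP2}.
To our knowledge, only two other infinite families have been found. Both grew out of computer
searches by Rodgers \cite{Rodgers,RodgersThesis}, and in both one may raise $x$ by $1$ or $2$ by
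adjoining a trivial line class. One has $x=\frac{q^2-1}{2}$ with $q\equiv 5,9\pmod{12}$, and is due
to De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and to Feng, Momihara and Xiang \cite{FMX}.
The other has $x=\frac{(q+1)^2}{3}$ with $q\equiv 2\pmod 3$, and is due to Feng, Momihara, Rodgers,
Xiang and Zou \cite{FMRXZ}. Among the sporadic examples are one with $x=7$ in $\PG(3,4)$ \cite{GP}
and one with $x=495$ in $\PG(3,32)$ \cite{RodgersThesis}.

In this note we give two constructions. We start from a simple criterion in terms of weights on
points (Lemma \ref{lemma-weights}), and apply it to weights built from the norm of $\F_{q^3}$ over
$\F_q$. For $q=2^h$ with $h$ odd, this gives line classes with
\[
x=\frac{q^2-q}{2}-1,\quad \frac{q^2-q}{2},\quad \frac{q^2-q}{2}+1
\]
(Theorem \ref{theo-even}). These parameters are new for $h\ge 7$, and the sporadic value $495$ is
the case $h=5$ of the first one. For every $q\equiv 1\pmod 4$, we obtain line classes with
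\[
x=\frac{q^2-1}{2},\quad \frac{q^2+1}{2},
\]
and show that the latter are not equivalent to any of those in \cite{BD,GMP,CP0,CP1,CP2}
(Theorem \ref{theo-odd}). This settles the case $q\equiv 1\pmod{12}$, which \cite{DDMR,FMX} do not
cover; for $q\equiv 5,9\pmod{12}$ it is only a short new proof of their existence theorem.
As a by-product, we find two-intersection sets in $\AG(2,p^{2e})$ for all primes $p\equiv 3\pmod 4$
(Corollary \ref{cor-affine}).

\section{Weights and Cameron-Liebler line classes}

Given a function $w$ on the points of $\PG(3,q)$, we write $w(\ell)$ for the sum of its values on
the points of a line $\ell$, and $W$ for the sum of all its values. Fix a point $P_0$ and a plane
$\pi_0$ with $P_0\notin\pi_0$, and call a line {\it general} if it lies outside
$\St(P_0)\cup\Li(\pi_0)$. The description of line classes by weights on points is already in
\cite{CL}. We use it in the following form.

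\begin{lemma}\label{lemma-weights}
Let $w$ be a real function on points, and let $\alpha,\beta$ be real numbers such that
\begin{enumerate}
\item[$(1)$] $w(\ell)=\alpha$ for $\ell\in\St(P_0)$, and $w(\ell)=\beta$ for $\ell\in\Li(\pi_0)$,
\item[$(2)$] $w(\ell)\in\{1,-1\}$ for every general line $\ell$.
\end{enumerate}
Then, for $\varepsilon\in\{1,-1\}$, the set $\cL$ of general lines with $w(\ell)=\varepsilon$ is a
Cameron-Liebler line class with parameter
\[
x=\frac{q^2-1+\varepsilon(W-\alpha-\beta)}{2}.
\]
Adjoining one or both of $\St(P_0)$ and $\Li(\pi_0)$ to $\cL$ gives parameter $x+1$ or $x+2$,
respectively.
\end{lemma}
\proof A spread $S$ has exactly one line through $P_0$ and exactly one line in $\pi_0$, and these
two lines are distinct. Its other $q^2-1$ lines are general. Since $S$ partitions the points, their
weights add up to $W-\alpha-\beta$. With $n=|S\cap\cL|$, this reads
$\varepsilon n-\varepsilon(q^2-1-n)=W-\alpha-\beta$, so $n=x$. The last claim holds because $\cL$,
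$\St(P_0)$ and $\Li(\pi_0)$ are pairwise disjoint. \wbull
\medskip

To tell line classes apart, we need a standard identity; see \cite{CL,Penttila} or
\cite[Proposition 2.2]{GMP}.

\begin{prop}\label{prop-flag}
If $\cL$ is a Cameron-Liebler line class with parameter $x$, and $P$ is a point of a plane $\pi$,
then
\[
|\St(P)\cap\cL|+|\Li(\pi)\cap\cL|=x+(q+1)\,|\St(P)\cap\Li(\pi)\cap\cL|.
\]
\end{prop}

We call the numbers $|\St(P)\cap\cL|$ and $|\Li(\pi)\cap\cL|$, over all points $P$ and all planes
$\pi$, the {\it intersection numbers} of $\cL$.

\begin{lemma}\label{lemma-residues}
Let $\cL$ be a Cameron-Liebler line class that is disjoint from $\St(P_0)$ and whose parameter is
divisible by $q+1$. Then each intersection number of $\cL\cup\St(P_0)$ is congruent to $0$ or $1$
modulo $q+1$.
\end{lemma}
\proof By Proposition \ref{prop-flag}, the intersection numbers of $\cL$ at an incident point and
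plane add up to a multiple of $q+1$. The number at $P_0$ is $0$. Hence $q+1$ divides the number at
every plane through $P_0$, then the number at every point, and then the number at every plane.
Adjoining $\St(P_0)$ adds $1$ or $q^2+q+1$ at a point, and $0$ or $q+1$ at a plane. \wbull
\medskip

We now fix coordinates. Let $K=\F_{q^3}$, with norm $\N$ and trace $\Tr$ onto $\F_q$. We take
$V=K\times\F_q$ as the vector space underlying $\PG(3,q)$, and put
\[
P_0=\langle(0,1)\rangle,\qquad \pi_0=K\times\{0\}.
\]
A line through $P_0$ has the form $\F_q z\times\F_q$ with $z\in K^*$. Every other line projects
injectively to $K$, so it has the form
\begin{equation}\label{eq-line}
\ell(U,\lambda)=\{(z,\lambda(z)) : z\in U\},
\end{equation}
where $U$ is a $2$-dimensional $\F_q$-subspace of $K$ and $\lambda:U\to\F_q$ is $\F_q$-linear.
This line is general if $\lambda\ne 0$, and lies in $\pi_0$ if $\lambda=0$.

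Both weights below are invariant under the maps $(z,y)\mapsto(\mu z,y)$ with $\N(\mu)=1$.
The idea of splitting the general lines into two line classes invariant under a cyclic group of
order $q^2+q+1$ is due to Rodgers \cite{Rodgers}, and it also underlies \cite{DDMR,FMX,FMRXZ}.
Those papers choose orbits of the group on the Klein quadric, and they assume
$q\not\equiv 1\pmod 3$, which makes the action semiregular. We work with points of $\PG(3,q)$
instead, and do not need semiregularity.

\section{Application of weights for even $q$}

Throughout this section, $q=2^h$ with $h$ odd. Let $\tr:\F_q\to\F_2$ be the absolute trace, and let
$\psi(c)=(-1)^{\tr(c)}$. The next lemma says that $\tr\circ\N$ is a bent function on every
$2$-dimensional subspace of $K$. The squaring argument in its proof is the usual one for quadratic
Boolean functions.

\begin{lemma}\label{lemma-bent}
Let $U$ be a $2$-dimensional $\F_q$-subspace of $K$, and let $\lambda:U\to\F_q$ be $\F_q$-linear. Then
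\[
\sum_{z\in U}\psi(\N(z))=-q\qquad\text{and}\qquad \sum_{z\in U}\psi(\N(z)+\lambda(z))\in\{q,-q\}.
\]
\end{lemma}
\proof As $h$ is odd, cubing permutes $\F_q^*$. For $z\ne 0$ we have $\N(z)\neq 0$, and therefore
\[
\sum_{c\in\F_q^*}\psi(\N(cz))=\sum_{c\in\F_q^*}\psi(c^3\N(z))=-1.
\]
Adding this over the $q+1$ one-dimensional subspaces of $U$, and including $z=0$, we find that the
first sum is $1-(q+1)=-q$.

Let $f=\tr\circ\N$ on $U$. In coordinates $(s,t)$ on $U$, the norm is an $\F_q$-linear combination of
\[
s^2\cdot s,\quad s^2\cdot t,\quad t^2\cdot s,\quad t^2\cdot t.
\]
In characteristic $2$, each of these is a product of two additive functions. Hence
$B(z,z')=f(z+z')+f(z)+f(z')$ is an $\F_2$-bilinear form on $U$. Let $R$ be its radical, and note
that $f$ is additive on $R$. For any additive map $m:U\to\F_2$, we have
\begin{align*}
\Big(\sum_{z\in U}(-1)^{f(z)+m(z)}\Big)^2
&=\sum_{z,z'\in U}(-1)^{f(z)+m(z)+f(z+z')+m(z+z')}\\
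&=\sum_{z'\in U}(-1)^{f(z')+m(z')}\sum_{z\in U}(-1)^{B(z,z')}\\
&=q^2\sum_{z'\in R}(-1)^{f(z')+m(z')}.
\end{align*}
The last sum is the sum of a character of the group $R$, so it is $0$ or $|R|$. For $m=0$ the
left-hand side is $q^2$ by the first part, which forces $R=\{0\}$. Thus the left-hand side equals
$q^2$ for every $m$, and we may take $m=\tr\circ\lambda$. \wbull

\begin{theo}\label{theo-even}
Let $q=2^h$ with $h$ odd. The set $\cL$ of general lines $\ell(U,\lambda)$ satisfying
\[
\sum_{z\in U}\psi(\N(z)+\lambda(z))=-q
\]
is a Cameron-Liebler line class with parameter $\frac{(q+1)(q-2)}{2}=\frac{q^2-q}{2}-1$.
Consequently, $\PG(3,q)$ also has Cameron-Liebler line classes with parameters $\frac{q^2-q}{2}$ and
$\frac{q^2-q}{2}+1$.
\end{theo}
\proof For $(z,y)\in V$ put $\varphi(z,y)=\psi(\N(z)+y)$, and give the point $\langle v\rangle$ the weight
\[
w(\langle v\rangle)=\frac{1}{q(q+1)}+\frac1q\sum_{c\in\F_q^*}\varphi(cv).
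\]
Since $\varphi(0)=1$, we have $w(\ell)=\frac1q\sum_{v\in\ell}\varphi(v)$, where $v$ runs over all
$q^2$ vectors of $\ell$.

For a line through $P_0$, summing over $y$ first gives $w(\ell)=0$. By Lemma \ref{lemma-bent}, the
lines of $\pi_0$ have weight $-1$, and the general lines have weight $\pm1$. Summing over $y$ also
shows that $\sum_{v\in V}\varphi(v)=0$. There are $(q+1)(q^2+1)$ points, so
\[
W=\frac{q^2+1}{q}-\frac1q=q.
\]
Lemma \ref{lemma-weights} now applies with $\alpha=0$, $\beta=-1$ and $\varepsilon=-1$. It gives
$x=\frac{q^2-1-(q+1)}{2}=\frac{(q+1)(q-2)}{2}$. \wbull
\medskip

For $q=2,8,32,128$, the parameter of $\cL$ is $0$, $27$, $495$, $8127$. It exceeds the parameter
$\frac{(q+1)^2}{3}$ of \cite{FMRXZ} by $\frac{(q+1)(q-8)}{6}$, which is greater than $2$ for
$q\ge 32$. So from $q=32$ on, none of the three line classes is equivalent to one from \cite{FMRXZ},
even after a trivial line class is adjoined to the latter. We have not checked whether, for $q=32$,
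the line class $\cL$ is equivalent to the example of Rodgers.

\section{Application of weights for odd $q$}

From now on, $q\equiv 1\pmod 4$. Let $\chi$ be a multiplicative character of $\F_q$ of order $4$,
with $\chi(0)=0$, and let $\eta=\chi^2$ be the quadratic character. Quartic residues already play a
part in \cite{Rodgers,DDMR,FMX}. Our construction rests on the sums
\[
\sigma(\theta)=\sum_{s\in\F_q}\chi(\N(s-\theta)),\qquad \theta\in K\setminus\F_q,
\]
and we shall show that they do not depend on $\theta$, up to a power of $i=\sqrt{-1}$.

For $z\in K$, write $z_1=z$, $z_2=z^q$, $z_3=z^{q^2}$. Given $\theta\in K\setminus\F_q$, put
\[
\delta=(\theta_1-\theta_2)(\theta_1-\theta_3)\in K^*,\qquad
\Delta=(\theta_1-\theta_2)(\theta_2-\theta_3)(\theta_3-\theta_1)\in\F_q^*.
\]
Directly from these definitions, $\delta_2+\delta_3=(\theta_2-\theta_3)^2$ and
$\delta_1\delta_2=(\theta_1-\theta_2)\Delta$, and the same holds after a cyclic shift of the indices.
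It follows that
\begin{equation}\label{eq-delta}
\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1=0,\qquad \N(\delta)=-\Delta^2.
\end{equation}
For $y\in K$, define
\[
g_y(X)=y_1(X-\theta_2)(X-\theta_3)+y_2(X-\theta_3)(X-\theta_1)+y_3(X-\theta_1)(X-\theta_2).
\]
This polynomial has coefficients in $\F_q$, its coefficient of $X^2$ is $\Tr(y)$, and
$g_y(\theta)=\delta y$. Hence $y\mapsto g_y$ is an $\F_q$-linear bijection from $K$ onto the
polynomials of degree at most $2$ over $\F_q$, and the monic quadratics correspond to $\Tr(y)=1$.
We use the convention $\disc(c_2X^2+c_1X+c_0)=c_1^2-4c_0c_2$, also when $c_2=0$.

\begin{lemma}\label{lemma-vanishing}
For every $\theta\in K\setminus\F_q$, the sum
\[
E=\sum_{y\in K,\ \Tr(y)=1}\eta(\disc g_y)\,\chi(\N(y))
\]
is zero.
\end{lemma}
\proof Put $a=\Tr(y)-y$, so that $a_1=y_2+y_3$, $a_2=y_3+y_1$ and $a_3=y_1+y_2$. Since $q$ is odd,
$y\mapsto a$ is an $\F_q$-linear bijection of $K$, with inverse $y=\frac12\Tr(a)-a$. Consider the
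symmetric bilinear form $B(z,z')=\Tr(z)\Tr(z')-2\Tr(zz')$ on $K$, and let $H(z)=B(z,z)$. We claim that
\begin{equation}\label{eq-squares}
\disc g_y=\Tr(\delta a^2),\qquad 16\N(y)\Tr(y)=H(a^2).
\end{equation}

Regard $y_1,y_2,y_3$ as independent variables. The two sides of the first identity are quadratic
forms in them, so it is enough to compare them when one variable vanishes. By symmetry, let $y_3=0$.
Then $g_y=(X-\theta_3)\big(y_1(X-\theta_2)+y_2(X-\theta_1)\big)$, and
\begin{align*}
\disc g_y&=\big(y_1(\theta_3-\theta_2)+y_2(\theta_3-\theta_1)\big)^2\\
&=(\delta_2+\delta_3)y_1^2+(\delta_3+\delta_1)y_2^2+2\delta_3y_1y_2
=\delta_1a_1^2+\delta_2a_2^2+\delta_3a_3^2.
\end{align*}
The second identity is Heron's factorisation
\begin{multline*}
(a_1+a_2+a_3)(-a_1+a_2+a_3)(a_1-a_2+a_3)(a_1+a_2-a_3)\\
=(a_1^2+a_2^2+a_3^2)^2-2(a_1^4+a_2^4+a_3^4),
\end{multline*}
whose four factors are $2\Tr(y)$, $2y_1$, $2y_2$, $2y_3$. This proves \eqref{eq-squares}.

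Let $F(z)=\eta(\Tr(\delta z))\,\chi(H(z))$. For $c\in\F_q^*$ we have
$F(cz)=\eta(c)\chi(c^2)F(z)=F(z)$, so $F$ is a function on the group $\Gamma=K^*/\F_q^*$.
By \eqref{eq-squares} and $\chi(16)=1$,
\[
F(a^2)=\eta(\disc g_y)\,\chi(\N(y)\Tr(y)).
\]
This vanishes when $\Tr(y)=0$, and every other element of $\Gamma$ has exactly one representative
$y$ with $\Tr(y)=1$. Thus $E=\sum_{a\in\Gamma}F(a^2)$. The order $q^2+q+1$ of $\Gamma$ is odd, so
squaring permutes $\Gamma$, and
\[
E=\sum_{z\in\Gamma}F(z)=\sum_{z\in K,\ \Tr(\delta z)=1}\chi(H(z)).
\]

Finally, let $d=\Tr(\delta)-\delta=(\theta_2-\theta_3)^2\in K^*$. By \eqref{eq-delta},
$\Tr(\delta d)=2(\delta_1\delta_2+\delta_2\delta_3+\delta_3\delta_1)=0$. Since $\Tr(d)=2\Tr(\delta)$,
we have $B(d,z)=2\Tr(\delta z)$ for all $z\in K$, and in particular $H(d)=0$. So the set
$\{z:\Tr(\delta z)=1\}$ is a disjoint union of cosets $z+\F_q d$, and on each of them
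\[
H(z+td)=H(z)+4t,\qquad t\in\F_q.
\]
Each coset therefore contributes $\sum_{t\in\F_q}\chi(H(z)+4t)=0$ to $E$. \wbull

\begin{lemma}\label{lemma-quartic}
There is a Gaussian integer $J$ with $|J|^2=q$ such that
$\sigma(\theta)\in\{\pm J,\pm iJ\}$ for all $\theta\in K\setminus\F_q$.
\end{lemma}
\proof A monic quadratic $g\in\F_q[X]$ equals $(X-s)(X-t)$ for exactly $1+\eta(\disc g)$ ordered
pairs $(s,t)\in\F_q^2$. Using $g_y(\theta)=\delta y$ and Lemma \ref{lemma-vanishing}, we get
\begin{align*}
\sigma(\theta)^2&=\sum_{s,t\in\F_q}\chi\big(\N((\theta-s)(\theta-t))\big)\\
&=\sum_{\Tr(y)=1}\big(1+\eta(\disc g_y)\big)\chi(\N(\delta y))=\chi(\N(\delta))\,D,
\end{align*}
where $D=\sum_{\Tr(y)=1}\chi(\N(y))$ does not depend on $\theta$. By \eqref{eq-delta}, $\N(\delta)$
is a non-zero square, because $-1$ is a square in $\F_q$. Hence $\sigma(\theta)^2=\pm D$ for all
$\theta$, and any one of the sums $\sigma(\theta)$ may serve as $J$, provided that $|D|=q$.

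To see this, let $\psi$ be a non-trivial additive character of $\F_q$. The restriction of
$\chi\circ\N$ to $\F_q^*$ is the non-trivial character $\chi^3$. So the sum of $\chi(\N(y))$ over
$\Tr(y)=t$ equals $\chi^3(t)D$ for $t\ne 0$, and vanishes for $t=0$. Therefore
\[
\sum_{y\in K}\chi(\N(y))\,\psi(\Tr(y))=D\sum_{t\in\F_q}\chi^3(t)\,\psi(t).
\]
A Gauss sum of non-trivial characters of a field of order $n$ has absolute value $\sqrt n$
\cite[Theorem 5.11]{LN}. Thus $q^{3/2}=|D|\,q^{1/2}$. \wbull
\medskip

For example, let $q=13$ and $\chi(2)=i$. A root $\theta$ of $X^3-2$ gives $\sigma(\theta)=-3+2i$, and
a root of $X^3+X-5$ gives $\sigma(\theta)=-2-3i=i(-3+2i)$.

Since $\N(z)y$ is homogeneous of degree $4$, the formula
\[
\omega(\langle(z,y)\rangle)=\chi(\N(z)\,y)
\]
defines a complex function on the points of $\PG(3,q)$. We fix $J$ as in Lemma \ref{lemma-quartic}.

\begin{theo}\label{theo-odd}
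Let $q\equiv 1\pmod 4$, and let $\cL$ be the set of lines $\ell$ with $\omega(\ell)\in\{J,iJ\}$.
\begin{enumerate}
\item[{\rm (a)}] $\cL$ is a Cameron-Liebler line class with parameter $\frac{q^2-1}{2}$, and it is
disjoint from $\St(P_0)$ and $\Li(\pi_0)$.
\item[{\rm (b)}] $\cL'=\cL\cup\St(P_0)$ is a Cameron-Liebler line class with parameter
$\frac{q^2+1}{2}$. No collineation or duality maps $\cL'$ to a Bruen-Drudge line class, to one of the
line classes derived from it in {\rm\cite{GMP,CP0,CP1,CP2}}, or to the complement of any of these.
\end{enumerate}
\end{theo}
\proof (a) The function $\omega$ vanishes at $P_0$ and on $\pi_0$, so $\omega(\ell)=0$ for
$\ell\in\Li(\pi_0)$. For the line $\ell=\F_qz\times\F_q$ through $P_0$, we have
$\omega(\ell)=\chi(\N(z))\sum_{y\in\F_q}\chi(y)=0$. Adding over the lines through $P_0$ shows that
the sum of all values of $\omega$ is $0$.

Let $\ell=\ell(U,\lambda)$ be a general line as in \eqref{eq-line}. Choose a basis $u,v$ of $U$ with
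$\lambda(u)=0$ and $\lambda(v)=1$. The points of $\ell$ are $\langle(u,0)\rangle$ and
$\langle(su+v,1)\rangle$ with $s\in\F_q$. Since $v/u\notin\F_q$, Lemma \ref{lemma-quartic} gives
\begin{equation}\label{eq-general}
\omega(\ell)=\sum_{s\in\F_q}\chi(\N(su+v))=\chi(\N(u))\,\sigma(-v/u)\in\{\pm J,\pm iJ\}.
\end{equation}
Put $w=\mathrm{Re}\big((1-i)\,\omega/J\big)$. Then $w(\ell)=1$ if $\omega(\ell)\in\{J,iJ\}$, and
$w(\ell)=-1$ if $\omega(\ell)\in\{-J,-iJ\}$. Lemma \ref{lemma-weights} applies with
$\alpha=\beta=W=0$ and $\varepsilon=1$, and gives $x=\frac{q^2-1}{2}$.

(b) The parameter of $\cL'$ is given by Lemma \ref{lemma-weights}. As $q+1$ divides
$\frac{q^2-1}{2}$, Lemma \ref{lemma-residues} shows that all intersection numbers of $\cL'$ are
congruent to $0$ or $1$ modulo $q+1$. Collineations and dualities preserve this property. So does
taking the complement, which replaces an intersection number $n$ by $q^2+q+1-n\equiv 1-n$.
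Each of the listed line classes fails to have the property:
\begin{itemize}
\item A Bruen-Drudge line class has intersection number $\frac{q+1}{2}$, at the points or at the
tangent planes of its elliptic quadric \cite[Section 3]{GMP}.
\item The line class of \cite{GMP,CP0} has intersection number $q^2+\frac{q+1}{2}$; see the proof of
\cite[Theorem 3.3]{GMP}.
\item In \cite[Section 3]{CP1}, the base point $U_3$ of the pencil of quadrics is on $\frac{q+1}{2}$
lines of the class. The derivation used there moves no line through $U_3$, so this remains true if
it is repeated.
\item In \cite[Section 3]{CP2}, the lines of the class through the vertex $U_4$ of the cone are those
joining it to the $\frac{q(q+1)}{2}$ external points of a conic.
\end{itemize}
Modulo $q+1$, each of these numbers is $\frac{q+1}{2}$ or $\frac{q+3}{2}$, and for $q\ge 5$ neither
residue is $0$ or $1$. \wbull
\medskip

For $q\equiv 1\pmod{12}$, the families of \cite{DDMR,FMX,FMRXZ} are not defined, so the list in
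Theorem \ref{theo-odd}~(b) contains every earlier family known to us. The first new cases are
$x=84,85$ in $\PG(3,13)$ and $x=312,313$ in $\PG(3,25)$.

A point set of an affine plane has {\it type $(m,n)$} if its intersection sizes with lines are
exactly $m$ and $n$. For odd $q$, such sets were found in $\AG(2,9)$ by Penttila and Royle \cite{PR},
and then, by way of line classes, in $\AG(2,81)$ \cite{Rodgers} and in $\AG(2,3^{2e})$
\cite{DDMR,FMX}. Lemma \ref{lemma-quartic} extends this beyond characteristic $3$.

\begin{cor}\label{cor-affine}
Let $q=p^{2e}$, where $p\equiv 3\pmod 4$ is a prime and $e\ge 1$. In the affine plane
$A=\{z\in K:\Tr(z)=1\}$, the set
\[
M=\{z\in A:\chi(\N(z))\in\{1,i\}\}
\]
has type $\big(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\big)$.
\end{cor}
\proof Since $p$ remains prime in $\mathbb{Z}[i]$, the equation $|J|^2=q$ forces
$J\in\{\pm\sqrt q,\pm i\sqrt q\}$. A line of $A$ has the form $v+\F_qu$ with $u,v$ linearly
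independent over $\F_q$. By \eqref{eq-general}, the sum of $\mathrm{Re}\big((1-i)\chi(\N(z))\big)$
over such a line is $\pm\sqrt q$. The summand is $1$ on $M$ and $-1$ on $A\setminus M$, so the line
has $\frac{q\pm\sqrt q}{2}$ points in $M$. If only one value $k$ occurred, then counting $M$ along a
parallel class and along the lines through one of its points would give $qk=1+(q+1)(k-1)$.
This means $k=q$, which is impossible. \wbull
\medskip

Our arguments do not reach two natural cases. Lemma \ref{lemma-bent} needs $h$ to be odd, and we know
of no non-trivial line class in $\PG(3,4^k)$ with $k\ge 2$. Lemma \ref{lemma-quartic} needs a
character of order $4$, and we do not know whether the parameter $\frac{q^2-1}{2}$ occurs for any
$q\equiv 3\pmod 4$.

\end{document}
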